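\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\mm}{\overline{\mathcal{M}}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ev}{\operatorname{ev}}
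\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Moduli of Open Stable Maps to a Complex Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a smooth totally real submanifold of half dimension in a complex manifold $X$. We prove that the regular stable maps from bordered curves of any genus to $(X,L)$ form an orbifold with corners which classifies smooth families and has the ordinary gluing parameters $xy=t$ among its coordinates. No involution, group action or real analyticity is assumed. In particular, the moduli spaces of stable discs on a homogeneous Lagrangian are compact orbifolds with corners. Integrability cannot be dropped: if the Nijenhuis tensor does not vanish on the two branches at an interior node, the gluing parameter of that node is flat in every smooth family.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

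Let $X$ be a complex manifold and $L\subset X$ a totally real submanifold, for instance a Lagrangian submanifold of a K\"ahler manifold. Open Gromov--Witten theory is simplest when the stable maps from bordered curves to $(X,L)$ form orbifolds with corners on which the evaluation maps, the forgetful maps and the symmetries of the pair are smooth. Regularity of the Cauchy--Riemann operator makes each stratum smooth. The difficulty is in the directions that smooth the nodes.

For closed curves, Robbin, Ruan and Salamon \cite{RRS} proved that the regular stable maps to any complex manifold form a complex orbifold, extending a theorem of Fulton and Pandharipande \cite{FP}. Zernik \cite{Zernik} deduced an open version for discs by doubling them. He assumes that $(X,L)$ is a \emph{real homogeneous pair}: $X$ is a compact homogeneous K\"ahler manifold, and $L$ is the fixed locus of an antiholomorphic, antisymplectic involution compatible with the group action. Hirschi and Hugtenburg \cite[Proposition 2.3]{HH} apply doubling to certain curves of higher genus in $(\cc\pp^N,\rr\pp^N)$. Solomon and Tukachinsky \cite[\S1.2]{ST} suggest that Zernik's theorem should hold for homogeneous pairs without an involution. They outline an argument, leaving aside the adaptation of \cite{RRS} to boundary conditions. The statement is used, for example, in \cite[Lemma 3.2]{Hug}.

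For general targets, Fukaya, Oh, Ohta and Ono \cite{FOOO} obtain smooth coordinate changes by replacing the parameter $t$ of a node $xy=t$ with $1/T$, where $T$ is the length of the neck. This is a different smooth structure from that of \cite{RRS,Zernik}. Since lengths add, forgetful maps are not differentiable in these coordinates. The introduction of \cite{FOOO} judges it likely that smoothness in $t$ fails if the almost complex structure is not integrable, or if there is a Lagrangian boundary condition. The canonical structures of \cite{Swa,HH} are smooth only along the fibers over the space of domains.

We will show that a boundary condition does no harm, even if it is only $C^\infty$, and that non-integrability is a true obstruction.

\begin{defn}
A \emph{totally real pair} $(X,L)$ consists of a complex manifold $X$ of complex dimension $n$ and a totally real $C^\infty$ submanifold $L$ of real dimension $n$, closed as a subset. The pair is
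\begin{itemize}
\item \emph{homogeneous} if the holomorphic vector fields on $X$ span every tangent space of $X$, and those tangent to $L$ span every tangent space of $L$;
\item \emph{convex} if for every holomorphic sphere $u$ the holomorphic sections of $u^*TX$ span every fiber, and for every holomorphic disc $u$ with boundary on $L$ the holomorphic sections with boundary values in $TL$ span $T_{u(z)}L$ at every boundary point $z$.
\end{itemize}
\end{defn}

Real homogeneous pairs are homogeneous, and homogeneous pairs are convex.

Fix a genus $\mathsf g\ge0$, a number $\mathsf h\ge1$ of boundary circles, numbers $k$ and $l$ of boundary and interior markings, and a degree $\beta\in H_2(X,L)$ of Maslov index $\mu(\beta)$. Let $G$ be any Lie group acting smoothly on $X$ by biholomorphisms that preserve $L$ and $\beta$, and put $G_{k,l}=G\times\Sym(k)\times\Sym(l)$. Regular maps and smooth families are defined in \S\ref{ss:groupoid}.

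\begin{thm}\label{thm:main}
Let $(X,L)$ be a totally real pair. The regular stable maps of type $(\mathsf g,\mathsf h,k,l,\beta)$, with the Gromov topology, form an orbifold with corners $\mm^{\reg}$ of dimension
\begin{equation}\label{eq:dim}
\mu(\beta)+(n-3)(2-2\mathsf g-\mathsf h)+k+2l .
\end{equation}
It has the following properties, the first of which determines it.
\begin{enumerate}
\item[(a)] For every manifold with corners $S$, the groupoid of smooth maps $S\to\mm^{\reg}$ is naturally equivalent to the groupoid of smooth families of regular stable maps over $S$.
\item[(b)] At every point, the gluing parameters of the nodes are part of a coordinate system. The depth of the point is its number of real nodes.
\item[(c)] The group $G_{k,l}$ acts smoothly, the map $\ev:\mm^{\reg}\to L^k\times X^l$ is smooth and equivariant, and the maps that forget a marking are smooth.
\item[(d)] For discs in a real homogeneous pair, $\mm^{\reg}$ is equivariantly diffeomorphic to the orbifold of \cite[Theorem 2]{Zernik}.
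\end{enumerate}
\end{thm}

An orbifold with corners is given by a proper \'etale groupoid in manifolds with corners, as in \cite[\S3]{Zernik}. As in \cite{ST}, a map is called smooth if all its partial derivatives exist and are continuous up to the boundary; this is called weakly smooth in \cite{Zernik}. Regularity is needed only to get a manifold: by Theorem \ref{thm:local} below, near \emph{any} stable map the moduli problem is represented by the zero set of a map that is smooth in the gluing parameters.

\begin{cor}\label{cor:convex}
Let $(X,L)$ be a convex pair. Suppose that $X$ is compact and that $L$ is Lagrangian for a symplectic form taming the complex structure. Then the moduli space $\mm_{0,k,l}(\beta)$ of all stable disc maps is a compact $G_{k,l}$-orbifold with corners. Evaluation at a boundary marking is a submersion on every stratum.
\end{cor}

\begin{example}
The corollary applies to every compact Lagrangian orbit of a group of holomorphic isometries of a flag manifold. This includes the Clifford torus in $\cc\pp^n$, and the Chiang Lagrangian in $\cc\pp^3$, which is not the fixed locus of an antisymplectic involution (see \cite{Chiang}). It also applies to any product of smooth Jordan curves in $(\cc\pp^1)^n$, which need not be real analytic anywhere. Convexity holds there because a nonconstant disc in $\cc\pp^1$ has positive Maslov index.
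\end{example}

Stable maps, regularity and smooth families make sense for any almost complex structure $J$. Write $N_J$ for its Nijenhuis tensor.

\begin{thm}\label{thm:flat}
Let $(u_s)_{s\in[0,1)}$ be a smooth family of $J$-holomorphic maps. Let $v_1,v_2$ be the derivatives of $u_0$ along the two branches at an interior node, and let $t(s)$ be the gluing parameter of this node. If $N_J(v_1,v_2)\neq0$, then $t(s)$ vanishes to infinite order at $s=0$.
\end{thm}

Thus, at such a node, neither $t$ nor a root of $t$ can serve as a coordinate. Near the basic example of \cite{Zernik} this characterizes integrability.

\begin{cor}\label{cor:iff}
For every almost complex structure $J$ on $\cc\pp^n$ sufficiently close to the standard one, the conclusions (a) and (b) of Theorem \ref{thm:main} hold for $(\cc\pp^n,J,\rr\pp^n)$ and all types if and only if $J$ is integrable.
\end{cor}

The charts of $\mm^{\reg}$ are built from right to left in the diagram
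\begin{equation}\label{eq:diagram}
\mm^{\reg}\xleftarrow{\ \text{\'etale}\ }Z\hookrightarrow Y\hookrightarrow\Lambda\longrightarrow B .
\end{equation}
Here $B$ parameterizes deformations of the domain, stabilized by extra markings. The space $\Lambda$ parameterizes maps that are holomorphic modulo a finite dimensional obstruction space, and $Y$ consists of those that are holomorphic. On $Z$ the extra markings are fixed by transverse slices, as in \cite{FO}.

The work lies in constructing $\Lambda$. Near an interior node, a holomorphic map on $xy=t$ splits as $f(x)+g(y)$, which is visibly smooth in $t$; this is the local model behind \cite{RRS}. Near a boundary node we flatten $L$ by an almost analytic chart, as in \cite{HW}. The Cauchy--Riemann equation then acquires a nonlinear term that vanishes to infinite order on $L$. We divide this term between the two branches with a cutoff at $|x|\approx\sqrt t$, and get one equation on the fixed nodal curve. Each derivative in $t$ costs a power of $1/|x|$, and the infinite order of vanishing pays for all of them. Writing a gluing problem as a coupled system on the components is a familiar device, see \cite{HT}, as is an implicit function theorem that loses derivatives in the parameter, see \cite{HWZ}.

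Section \ref{sec:proof} proves Theorem \ref{thm:main} and Corollary \ref{cor:convex} from a gluing statement, Proposition \ref{prop:glue}. That statement is proved in Section \ref{sec:glue}. Section \ref{sec:nonint} treats non-integrable structures.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The groupoid of open stable maps}\label{ss:groupoid}

Let $C$ be a compact connected nodal complex curve with an antiholomorphic involution $\sigma$. A \emph{half} of $C$ is a closed subset $\Sigma$ with $\Sigma\cup\sigma\Sigma=C$ and $\Sigma\cap\sigma\Sigma=C^\sigma$. We call $\Sigma$ a \emph{bordered curve}, $C$ its double and $\partial\Sigma=C^\sigma$ its boundary. Markings are distinct non-nodal points of $\Sigma$. Together with their conjugates they mark $C$, and $\Sigma$ is \emph{stable} if $C$ is.

A node of $\Sigma$ is \emph{interior} or \emph{real} according as it lies off or on $\partial\Sigma$. In suitable coordinates $xy=0$, a real node has one of two forms \cite{Liu}:
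\begin{align*}
\text{type H:}&\quad \sigma(x,y)=(\bar x,\bar y),\qquad \Sigma=\{\Ima x\ge0\ge\Ima y\},\\
\text{type E:}&\quad \sigma(x,y)=(\bar y,\bar x),\qquad \Sigma=\{|x|\ge|y|\}.
\end{align*}
The same formulas define a half of $\{xy=t\}$ for $t\ge0$. For $t<0$ there is no half that agrees with $\Sigma$ at both ends. The numbers $\mathsf g,\mathsf h$ refer to the surface obtained by smoothing all nodes. The normalization $\tilde\Sigma$ is a compact Riemann surface with boundary, in which an E node has a single, interior, preimage.

A \emph{holomorphic map} is a continuous map $u:(\Sigma,\partial\Sigma)\to(X,L)$ that is smooth and holomorphic on $\tilde\Sigma$. A component of $\tilde\Sigma$ on which $u$ is constant is a \emph{ghost}. The map is \emph{stable} if every ghost lies in a stable component of $C$. Put $V=u^*TX\to\tilde\Sigma$. Let $D_u$ be the linearized Cauchy--Riemann operator on those sections of $V$ that descend to $\Sigma$ and take values in $TL$ on $\partial\Sigma$, including at the E nodes. Following \cite{RRS}, we call $u$ \emph{regular} if
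\[
\Omega^{0,1}(\tilde\Sigma,V)=\im D_u+du\circ\Omega^{0,1}(\tilde\Sigma,T\tilde\Sigma).
\]

\begin{rem}\label{rem:ghost}
On a ghost sphere or disc, $D_u$ is onto and its kernel consists of the constants, in $TX$ or $TL$ respectively. Hence contracting a ghost that lies in a rational component of $C$ with at most two nodes changes neither $\ker D_u$, nor $\coker D_u$, nor regularity.
\end{rem}

\begin{defn}
A \emph{real nodal family} is a holomorphic family of nodal curves $\cl\to T$ over a complex manifold, with compatible antiholomorphic involutions $\sigma$ of $\cl$ and $T$.

A \emph{smooth family of bordered curves} over a manifold with corners $S$ is a space over $S$, with a smooth structure off the nodes, which locally on $S$ is isomorphic to a half of the pullback of a real nodal family by a smooth map $S\to T^\sigma$. Markings are smooth sections. Isomorphisms are homeomorphisms that restrict to isomorphisms of the fibers and to diffeomorphisms off the nodes.

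A \emph{smooth family of holomorphic maps} is a continuous map from such a family to $X$ that is smooth off the nodes and holomorphic on every fiber.
\end{defn}

Near a node, a smooth family has the form $xy=t(s)$ with $t$ smooth. The function $t$ is the \emph{gluing parameter}. It is well defined up to a nowhere vanishing factor.

\subsection{Plumbing families}\label{ss:plumb}

Fix a marked bordered curve $\Sigma$. Choose a linear family $\alpha_m$, $m\in\rr^q$, of smooth Beltrami differentials on $\tilde\Sigma$, supported away from the nodes, markings and boundary. Choose disjoint coordinate discs $|x|\le1$, $|y|\le1$ at each node $\nu$, of the form above and disjoint from the markings and from these supports. Deform the complex structure by $\alpha_m$, and replace each pair of discs by the \emph{neck} $\{xy=t_\nu\}$. Doing this on the double, with complex parameters, gives a real nodal family $\cl\to B_\cc$. Let
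\[
B=\{b=(m,(t_\nu))\ \text{small}:\ t_\nu\in\cc\ \text{for interior }\nu,\ \ t_\nu\ge0\ \text{for real }\nu\}\subset B_\cc^\sigma .
\]
Over $B$ we obtain a smooth family of bordered curves $\Sigma_b$, with total space $\Sigma_B$. Shrinking the coordinate discs only rescales the $t_\nu$.

Call this plumbing family \emph{universal} if $\Sigma$ is stable and $m\mapsto[\alpha_m]$ is an isomorphism onto the space of first order deformations of $\tilde\Sigma$ with its special points. Such $\alpha_m$ exist, because forms with the allowed supports are dense in $L^4$. Then $\cl\to B_\cc$ is a Kuranishi family. After shrinking the base, it has the following classical properties \cite[Chapter XI]{ACG}, \cite{RS}.
\begin{enumerate}
\item[(U)] Every holomorphic deformation of any fiber $C_b$ is induced by a unique germ of a map to $B_\cc$ and a unique germ of an isomorphism of families.
\item[(S)] Let $\phi_i:C_{b_i}\to C'_{b_i'}$ be isomorphisms between fibers of two such families, with $b_i\to b$ and $b_i'\to b'$. Then infinitely many $\phi_i$ belong to the germ that (U) associates with one isomorphism $C_b\to C'_{b'}$.
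\end{enumerate}
In particular, isomorphisms between fibers of one family that converge to the identity are eventually the identity.

\begin{lem}\label{lem:curves}
Let $\Sigma_B$ be universal. For a smooth family of marked bordered curves over $S$, any isomorphism from the fiber over $s_0$ to a fiber $\Sigma_b$ extends to a unique germ of a smooth map $S\to B$ with an isomorphism to the pullback of $\Sigma_B$.
\end{lem}

\begin{proof}
Present the family by a real nodal family $\cl'\to T$. After replacing $T$ by an open subset of a fiber power of $\cl'$, the markings and their conjugates come from holomorphic sections. Property (U) gives a germ $T\to B_\cc$, which commutes with $\sigma$ by uniqueness. So we get a smooth germ $S\to B^\sigma_\cc$. Off the necks, the given half agrees with the standard one by continuity. This forces $t_\nu\ge0$ at the real nodes, and then the halves agree everywhere. Two extensions differ by isomorphisms of fibers that tend to the identity as $s\to s_0$, so they coincide near $s_0$.
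\end{proof}

Let $\hh_B$ be the set of pairs $(b,u)$ with $u$ a holomorphic map on $\Sigma_b$, topologized by the Hausdorff distance between graphs in $\Sigma_B\times X$. It is separable and metrizable. A sequence of stable maps \emph{Gromov converges} if, after adding markings, it is represented by a convergent sequence in $\hh_B$ for a universal $B$.

\subsection{Local models}

The following is proved in Section \ref{sec:glue}.

\begin{prop}\label{prop:glue}
Let $u_0$ be a holomorphic map on $\Sigma$, let $\Sigma_B$ be a plumbing family, and put $d=\dim\ker D_{u_0}$. There are a neighborhood $\Lambda$ of $0$ in $B\times\rr^d$, a smooth map $o:\Lambda\to\coker D_{u_0}$, and maps $u_\lambda:(\Sigma_b,\partial\Sigma_b)\to(X,L)$ for $\lambda=(b,c)\in\Lambda$, extending $u_0$, with the following properties.
\begin{enumerate}
\item[(a)] The family $u_\lambda$ is continuous on the total space and smooth off the nodes. The map $u_\lambda$ is holomorphic if and only if $\lambda\in Y:=o^{-1}(0)$.
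\item[(b)] The map $\lambda\mapsto(b,u_\lambda)$ is a homeomorphism from $Y$ onto an open subset of $\hh_B$. We have $c=\ell(u_\lambda)$, where $\ell(u)$ is a smooth function of the values of $u$ at finitely many non-nodal points $z_j$. These points can be chosen outside any given finite set.
\item[(c)] At $\lambda=0$, the derivatives of $u_\lambda$ in $c$ span $\ker D_{u_0}$, and the derivative of $o$ in the direction $(\dot m,\dot c)$ is $-[du_0\circ\alpha_{\dot m}]$.
\item[(d)] If $\lambda\in Y$ and the derivative of $o$ in $(m,c)$ is onto at $\lambda$, then $u_\lambda$ is regular.
\end{enumerate}
\end{prop}

\begin{thm}\label{thm:local}
Let $\uu$ be any stable map to a totally real pair. There are a manifold with corners $\Lambda$, a family of maps over $\Lambda$ that is continuous and smooth off the nodes, and a smooth map $\kappa:\Lambda\to\rr^N$, with the following properties.
\begin{enumerate}
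\item[(a)] The fibers $\uu_\lambda$ over $Z=\kappa^{-1}(0)$ are stable maps, $\uu_0=\uu$, and $\dim\Lambda-N$ equals \eqref{eq:dim}. The gluing parameters of $\uu$ are among the coordinates on $\Lambda$.
\item[(b)] For a smooth family of holomorphic maps over $S$, any isomorphism from the fiber over $s_0$ to some $\uu_\lambda$, $\lambda\in Z$, extends to a unique germ of a smooth map $S\to\Lambda$ with values in $Z$, with an isomorphism to the pulled back family.
\item[(c)] If $\uu$ is regular, then $Z$ is a manifold with corners, the gluing parameters are among its coordinates, and all $\uu_\lambda$ are regular.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\uu=(\Sigma,u_0)$. On each nonconstant component choose three interior, non-special points where $du_0\ne0$, and call all these points $p_i$. Choose $\rr^2$-valued functions $\omega_i$ near $u_0(p_i)$ such that $\omega_i\circ u_0$ is a local diffeomorphism vanishing at $p_i$. With the $p_i$ as extra markings, $\Sigma$ is stable. Apply Proposition \ref{prop:glue} to a universal plumbing family of this curve, and put
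\[
\kappa(\lambda)=\bigl(o(\lambda),(\omega_i(u_\lambda(p_i)))_i\bigr).
\]
Shrink $\Lambda$ so that each $\omega_i\circ u_\lambda$ is an embedding on a fixed neighborhood of $p_i$. A component that contains some $p_i$ is then nonconstant. So for $\lambda\in Z$ we may forget the $p_i$ and obtain a stable map $\uu_\lambda$.

By Riemann--Roch \cite[Appendix C]{MS}, $D_{u_0}$ has index $\mu(\beta)+n(2-2\mathsf g-\mathsf h)$. The dimension of $B$ is $-3(2-2\mathsf g-\mathsf h)+k+2l$ plus twice the number of points $p_i$. This proves (a).

For (b), the implicit function theorem extends each $p_i$ uniquely to a smooth section of the given family along which $\omega_i\circ u=0$. Lemma \ref{lem:curves} gives a smooth germ $b(s)$ and identifies the fibers with $\Sigma_{b(s)}$. The maps $u_s$ then vary continuously in $\hh_B$. By Proposition \ref{prop:glue}(b) they equal $u_{\lambda(s)}$ for $\lambda(s)=(b(s),\ell(u_s))$, which is smooth in $s$. Any other extension pulls the $p_i$ back to the same sections, so it coincides with this one by Lemma \ref{lem:curves}.

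For (c), note that every Beltrami differential has the form $\alpha_m+\dbar v$, where the vector field $v$ is tangent to the boundary and vanishes at the special points. Also $du_0\circ\dbar v=D_{u_0}(du_0\,v)$. So if $u_0$ is regular, the derivative of $o$ in $(m,c)$ is onto at $0$, and hence on all of $\Lambda$ after shrinking. Thus $Y$ is a manifold with corners that consists of regular maps and has the $t_\nu$ among its coordinates.

Now move the points $p_i$, keeping $\Sigma$ and $u_0$ fixed. By Lemma \ref{lem:curves} and Proposition \ref{prop:glue}(b), this family is induced by a smooth map to $Y\cap\{t=0\}$. Its composition with the second part of $\kappa$ is the local diffeomorphism $\prod_i\omega_i\circ u_0$. Hence $\kappa|_{\{t=0\}}$ is a submersion at $0$, and (c) follows.
\end{proof}

\begin{rem}\label{rem:remove}
The construction of $\lambda(s)$ used smoothness of $u$ only near the points $p_i$ and $z_j$, and these can avoid any finite set. So if a continuous family of stable maps on a smooth family of curves is smooth near all but finitely many points of the fiber over $s_0$, then it is a smooth family near $s_0$.
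\end{rem}

\subsection{The \'etale groupoid}

We call the manifolds $Z$ of Theorem \ref{thm:local}(c) \emph{charts}. Let $B$ be universal, and let $(b,u)\in\hh_B$ be regular and stay stable when some markings are forgotten. By Lemma \ref{lem:curves} we may recenter the plumbing family at $b$. The proof above then shows that a neighborhood of $(b,u)$ is a manifold with corners carrying a smooth family. By Theorem \ref{thm:local}(b), a smaller neighborhood maps continuously to a chart.

This has two consequences. First, a sequence Gromov converges to a regular map exactly when it eventually lifts to a convergent sequence in a chart. Second, countably many charts contain all regular stable maps. Indeed, each $\hh_B$ is second countable, and countably many $B$ suffice because the moduli spaces of stable bordered curves are compact \cite{Liu}.

Let $Z_0$ be the disjoint union of such a countable collection of charts. Let $Z_1$ be the set of isomorphisms $\phi:\uu_\lambda\to\uu_{\lambda'}$ with $\lambda,\lambda'\in Z_0$. By Theorem \ref{thm:local}(b), each $\phi$ extends to a unique germ $(\psi,\Psi)$, where $\psi$ maps $Z_0$ to itself and $\Psi$ is an isomorphism of families over $\psi$. Applying this to $\phi^{-1}$ shows that $\psi$ is a local diffeomorphism. The germs are the charts of a smooth structure on $Z_1$ for which $Z_1\rightrightarrows Z_0$ is an \'etale groupoid. The space $Z_1$ is Hausdorff, since a limit of isomorphisms is determined pointwise.

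\begin{lem}
The groupoid $Z_1\rightrightarrows Z_0$ is proper, and $Z_1$ is second countable.
\end{lem}

\begin{proof}
Let $\phi_i:\uu_{\lambda_i}\to\uu_{\lambda_i'}$ with $\lambda_i\to\lambda$ and $\lambda_i'\to\lambda'$. There are only finitely many isomorphisms $\uu_\lambda\to\uu_{\lambda'}$. So for both claims it suffices to show that infinitely many $\phi_i$ belong to the germ of one of them.

Choose a finite disjoint union $W\subset X$ of small closed discs of real codimension two, crossing each nonconstant component of $u_\lambda$ and of $u_{\lambda'}$ at least three times. After a generic perturbation, both maps are transverse to $W$ and miss $\partial W$, and $W$ misses the images of their boundaries, nodes, markings and ghosts. For parameters near $\lambda$ or $\lambda'$, the preimage of $W$ then consists of finitely many smooth sections. Mark all of them. The curves become stable, and $\phi_i$ matches the new markings by a bijection, which we may assume is independent of $i$. By Lemma \ref{lem:curves} and (S), a subsequence of $\phi_i$ converges to an isomorphism $\phi$ of the doubles. It respects the halves and the maps, because each $\phi_i$ does.

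Let $(\psi,\Psi)$ be the germ of $\phi$. The isomorphisms $\phi_i\circ\Psi_{\lambda_i}^{-1}$, between fibers of one chart, converge to the identity. They eventually preserve the extra markings $p_j$ of that chart, which are the only nearby zeros of $\omega_j\circ u$. By (S) they are eventually the identity.
\end{proof}

Define $\mm^{\reg}$ to be this groupoid. By Theorem \ref{thm:local}(b), a smooth family of regular stable maps is locally pulled back from $Z_0$, and isomorphisms between such pullbacks correspond to smooth maps to $Z_1$. Conversely, such local data glue to a family. This proves Theorem \ref{thm:main}(a), and (b) follows from Theorem \ref{thm:local}(c).

\subsection{Group actions, evaluation and forgetful maps}

Translating a smooth family over $S$ by a smooth map $S\to G$, or relabeling its markings, gives a smooth family. This is a strict action on families, so by (a) it defines a smooth action on $\mm^{\reg}$. Evaluation at the markings is smooth on every family and commutes with the action.

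Now forget a marking in a smooth family, assuming that the stabilized map is defined. Near $s_0$, add markings on the nonconstant components so that these stay stable. Present the family by a real nodal family with holomorphic sections, and contract the unstable components by Knudsen's construction \cite{Knudsen}. This operation is holomorphic and commutes with $\sigma$, so it gives a smooth family of bordered curves.

Over $s_0$ only ghosts are contracted. In nearby fibers the contracted components are spheres and discs with small image, so they are also ghosts (see the end of \S\ref{ss:charts}). Hence $u$ descends to a continuous family, which is smooth near all but finitely many points over $s_0$. It is smooth by Remark \ref{rem:remove} and regular by Remark \ref{rem:ghost}. This proves Theorem \ref{thm:main}(c).

\subsection{Convex and real homogeneous pairs}

\begin{proof}[Proof of Corollary \ref{cor:convex}]
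A holomorphic bundle on a sphere splits into line bundles, and so does a holomorphic bundle on a disc with a totally real boundary condition \cite{Oh}. Convexity says that all summands have nonnegative degree or Maslov index. So on each component of a stable disc map we can solve $\dbar\xi=\eta$ with a prescribed value at any one point. On a disc, the point should lie on the boundary and the value in $TL$.

The double has genus zero, so the components form a tree. Root it at a disc, or at the sphere carrying the E node if there is one. Each further component is a disc attached at an H node or a sphere attached at an interior node. Solving outward from the root shows that $D_u$ is onto, so every stable disc map is regular.

Rooting the tree at a boundary marking $z$ shows in the same way that $\ker D_u\to T_{u(z)}L$ is onto. By Proposition \ref{prop:glue}(c), every element of $\ker D_u$ is tangent to a smooth family with fixed domain, which gives the last assertion. Compactness is Gromov's theorem \cite[Theorem 1.1]{Liu}, \cite{IS}.
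\end{proof}

It remains to prove Theorem \ref{thm:main}(d). A chart of Zernik's orbifold is an orthant $Q$ in the real locus of the base of a universal holomorphic family of closed stable maps, with a continuous choice of half. The orthant is cut out by the gluing parameters of the real nodes. Such a chart carries a smooth family in our sense. So we obtain a smooth equivariant map from his orbifold to ours, which is an equivalence of the underlying groupoids.

Let $\psi:Q\to Z$ be a local expression for this map. If $d\psi$ kills a vector, then the first order deformation of the disc map along that vector is trivial, and so is that of its double. The vector then vanishes, because a universal family of regular maps is infinitesimally universal \cite[\S3]{RRS}. The dimensions agree, and $\psi$ pulls each real gluing parameter back to a positive multiple of a real gluing parameter. Hence $\psi$ is a local diffeomorphism. This completes the proof of Theorem \ref{thm:main}.

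\section{Gluing in the Plumbing Parameter}\label{sec:glue}

We prove Proposition \ref{prop:glue}. Until \S\ref{ss:E} we assume that there are no E nodes. We use the standard interior and boundary elliptic estimates for linear and nonlinear Cauchy--Riemann equations \cite[Appendix B]{MS}. In particular, on the unit disc $\mathbb D$, with $\mathbb A=\{1/2\le|x|\le1\}$,
\begin{equation}\label{eq:CZ}
\|F\|_{W^{1,4}(\mathbb D)}\le C_0\bigl(\|F_{\bar x}\|_{L^4(\mathbb D)}+\|F\|_{W^{1,4}(\mathbb A)}\bigr).
\end{equation}
Put $\epsilon_0=1/(10C_0)$, where we may take $C_0\geq 1$.

\subsection{Almost analytic charts}\label{ss:charts}

\begin{lem}\label{lem:chart}
Every point of $L$ is the center of a smooth chart $\Gamma$, defined near the closed unit ball of $\cc^n$, with $\Gamma^{-1}(L)=\rr^n$ and the following property. The complex linear part $\Gamma'$ of $d\Gamma$ is invertible, and for every $\cc^n$-valued map $v$,
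\[
\dbar(\Gamma\circ v)=\Gamma'(v)\bigl(v_{\bar x}-A(v)\overline{v_x}\bigr)\,d\bar x ,
\]
where the matrix function $A$ vanishes to infinite order on $\rr^n$ and satisfies $|A|\le\epsilon_0$.
\end{lem}

\begin{proof}
Work in holomorphic coordinates on $X$, and let $\gamma$ be a local parameterization of $L$. By Borel's lemma there is a smooth $\Gamma(a+ia')$ whose Taylor series in $a'$ is $\sum_I\partial^I\gamma(a)(ia')^I/I!$. Then $\dbar\Gamma$ vanishes to infinite order on $\rr^n$. Since $L$ is totally real, $\Gamma$ is a local diffeomorphism. The chain rule gives the formula with $A=-(\Gamma')^{-1}\dbar\Gamma$. Rescaling the variable makes $A$ small.
\end{proof}

A holomorphic disc $v$ in this chart with boundary on $\rr^n$ is constant. Indeed, Stokes' theorem gives $\int|v_x|^2=\int|v_{\bar x}|^2$, while $|v_{\bar x}|\le\epsilon_0|v_x|$.

\subsection{An equation on the nodal curve}

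Write $D=D_{u_0}$. Choose a complement $O$ to $\im D$ that consists of smooth forms supported away from the nodes and the boundary, and identify it with $\coker D$. Choose a linear map $\ell$ to $\rr^d$, given by evaluating sections at non-nodal points $z_j$, that is bijective on $\ker D$. These points can avoid any finite set.

At each H node fix a chart as in Lemma \ref{lem:chart}. At each interior node fix a holomorphic chart, and put $A=0$. Shrink the coordinate discs so that they miss the $z_j$ and the supports of the forms in $O$, and so that $|u_0|\le1/10$ on them in these charts. At an H node, ``disc'' means the half-disc in $\tilde\Sigma$.

Choose embeddings $e_z$ of a neighborhood of $0\in V_z$ into $X$, smooth in $z\in\tilde\Sigma$, with $e_z(0)=u_0(z)$ and $de_z(0)=\mathrm{id}$. For $z\in\partial\tilde\Sigma$ we require $e_z^{-1}(L)=T_{u_0(z)}L$ near $0$. Choose also a complex linear trivialization $P$ of $TX$ along each $e_z$, equal to the identity at $0$. Over the coordinate discs, take $e_z$ affine in the chart and $P$ induced by $\Gamma'$. Such choices exist, by patching local choices of $e_z^{-1}$ and $P$ with a partition of unity in $z$.

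Let $E_j$ be the $W^{j+1,4}$ completion of the domain of $D$, and let $F_j$ be the space of $W^{j,4}$ sections of $\Lambda^{0,1}\otimes V$. Let $U\subset E_0$ be a small ball. We identify $\xi\in U$ with the map $w(z)=e_z(\xi(z))$. The Cauchy--Riemann operator
\[
\mathcal K(m,w)=P(\dbar w-\partial w\circ\alpha_m)
\]
is a smooth map $U\cap E_j\to F_j$, and its derivative in $w$ at $(0,u_0)$ is $D$. At a node, write $f(x)$ and $g(y)$ for the two branches of $w$, and $p=f(0)=g(0)$. In the trivialization given by $\Gamma'$, the operator on the $x$-disc is $\mathcal K=f_{\bar x}-A(f)\overline{f_x}$.

Fix a smooth radial cutoff $\varrho$, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge3/4$. Fix a smooth $\chi_0:(0,\infty)\to[0,1]$ that vanishes on $(0,1/2]$ and satisfies $\chi_0(r)+\chi_0(1/r)=1$. For a node with parameter $t$, $|t|\le1/8$, put
\[
\chi(x)=\chi_0(|x|^2/|t|),\qquad \Omega=\{|x|^2\ge|t|/2\},
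\]
with $\chi=1$ if $t=0$. On a neck with $t\neq0$ we have $\chi(x)+\chi(y)=1$. The functions $\chi$ and $\varrho_{\bar x}$ are supported in $\Omega$, and there $y=t/x$ satisfies
\begin{equation}\label{eq:Omega}
|y|\le2|x|,\qquad |y|\le\sqrt{2|t|}\le1/2 .
\end{equation}

Given $w\in U$, and a form $\eta$ on $\tilde\Sigma$ with coefficients $\eta_1,\eta_2$ on the two discs, define a map $w^\#$ and a form $\eta^\#$ on $\Sigma_b$. They equal $w$ and $\eta$ off the necks, and on a neck
\begin{equation}\label{eq:sharp}
w^\#=p+\varrho(y)(f(x)-p)+\varrho(x)(g(y)-p),\qquad
\eta^\#=\varrho(y)\eta_1\,d\bar x+\varrho(x)\eta_2\,d\bar y .
\end{equation}
The map $u=w^\#$ sends $\partial\Sigma_b$ to $L$. On $\Omega$ it equals $f+\varrho\hat g$, where $\hat g(x)=g(t/x)-p$.

Define $\ff(b,w)\in F_0$ to be $\mathcal K(m,w)$ off the coordinate discs. On the $x$-disc put
\begin{equation}\label{eq:F}
\ff(b,w)=f_{\bar x}+\hat g\,\varrho_{\bar x}-\chi\,A(u)\overline{u_x},
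\end{equation}
and use the symmetric formula on the $y$-disc. The two definitions agree for $|x|\ge3/4$, and they agree everywhere if $t=0$. Since $\varrho(y)=1$ on $\Omega$ and $\chi(x)+\chi(y)=1$, on every neck we have
\begin{equation}\label{eq:identity}
\ff(b,w)^\#=\dbar u-A(u)\overline{\partial u}.
\end{equation}
Thus $\ff(b,w)^\#$ is the Cauchy--Riemann operator of $\Sigma_b$ applied to $w^\#$.

\begin{lem}\label{lem:F}
\textup{(a)} For fixed $b$, the difference $\mathcal R=\ff-\mathcal K:U\to F_0$ is of class $C^1$, and $\|\mathcal R\|+\|\partial_w\mathcal R\|\le C\max_\nu|t_\nu|^{1/4}$.

\textup{(b)} For all $j,r$ there is $j'$ such that $\ff:B\times(U\cap E_{j'})\to F_j$ is of class $C^r$, with derivatives bounded on bounded sets.
\end{lem}

\begin{proof}
(a) We have $W^{1,4}\subset C^{1/2}$. By \eqref{eq:Omega} and the substitution $y=t/x$,
\begin{equation}\label{eq:ghat}
\begin{gathered}
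\sup_\Omega|\hat g|\le C|t|^{1/4}\|dg\|_{L^4},\qquad
\|d\hat g\|_{L^4(\Omega)}\le\sqrt2\,\|dg\|_{L^4},\\
\|x\,d\hat g\|_{L^4(\Omega)}\le|t|^{1/2}\|dg\|_{L^4}.
\end{gathered}
\end{equation}
Also $|f-p|\le C|x|^{1/2}$ on the disc, and $|u-p|\le C|x|^{1/2}$ on $\Omega$. At an H node $p\in\rr^n$, where $A$ vanishes to infinite order. Hence for all $j$ and $N$,
\begin{equation}\label{eq:flat}
|d^jA(f)|\le C_{j,N}|x|^N\ \text{ on the disc},\qquad |d^jA(u)|\le C_{j,N}|x|^N\ \text{ on }\Omega .
\end{equation}
Now
\[
\mathcal R=\hat g\,\varrho_{\bar x}+\chi\bigl(A(f)-A(u)\bigr)\overline{f_x}+(1-\chi)A(f)\overline{f_x}-\chi A(u)\overline{(\varrho\hat g)_x}.
\]
The first two terms are $O(|t|^{1/4})$ in $L^4$ by the first bound in \eqref{eq:ghat}. So is the third, by \eqref{eq:flat}, since it is supported in $|x|^2\le2|t|$. So is the fourth, by \eqref{eq:flat} and the first and last bounds in \eqref{eq:ghat}. Differentiating in $w$ gives terms of the same four kinds, with $A$ replaced by $dA$ or a factor replaced by its variation. The same estimates apply to them.

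(b) The term $\hat g\varrho_{\bar x}$ is supported in $|x|\ge1/2$, where $t/x$ is smooth. So it is $C^r$ if $g$ has enough derivatives. It remains to treat $\Theta=\chi A(u)\overline{u_x}$ at an H node.

This expression is smooth in $(t,x)$ and $w$ wherever $x\ne0$, given enough derivatives of $w$. It vanishes near $x=0$ when $t>0$. On $\Omega$, every derivative in $(t,x)$ of $t/x$ or of $\chi$ is bounded by a power of $1/|x|$. For $\chi$ this holds because $t$ is comparable to $|x|^2$ wherever $\chi$ is not locally constant. So every partial derivative of $\Theta$ in $t$, $x$ and $w$ is a finite sum of products of three kinds of factors:
\begin{itemize}
\item a function bounded by a power of $1/|x|$;
\item derivatives of bounded order of $w$ and of its increments;
\item some $d^jA(u)$.
\end{itemize}
By \eqref{eq:flat}, all these partial derivatives tend to $0$ as $x\to0$, uniformly in $t\ge0$ and on bounded subsets of $E_{j'}$. They therefore extend continuously by zero across $x=0$, and the extensions are the derivatives there. The bounds for derivatives of order $r+1$ and Taylor's formula give the claim.
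\end{proof}

\begin{lem}\label{lem:reg}
Let $b$ range over a compact set, and suppose that $w\in U$ and $\ff(b,w)$ lies in a fixed bounded subset of $O$.

\textup{(a)} The map $w$ is smooth, with uniform bounds on all derivatives.

\textup{(b)} If $\xi\in E_0$ and $\eta=\partial_w\ff(b,w)\xi$ is smooth, then $\xi$ is smooth. For every $j$ there are $j'$ and a uniform constant with $\|\xi\|_{E_j}\le C(\|\eta\|_{F_{j'}}+\|\xi\|_{E_0})$.
\end{lem}

\begin{proof}
(a) By \eqref{eq:identity}, $u=w^\#$ solves a Cauchy--Riemann equation on $\Sigma_b$, whose inhomogeneous term is smooth and supported off the necks. On the necks use the coordinate $\log x$ or $\log y$. Then $u$ is uniformly bounded in $W^{1,4}$ on pieces of unit length. By elliptic regularity all derivatives of $u$ are uniformly bounded, in these coordinates on the necks and in fixed coordinates elsewhere. In particular, the derivatives of order $j$ in $x$ are $O(|x|^{-j})$.

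On $|x|<1/2$ the equation reads $f_{\bar x}=\chi A(u)\overline{u_x}$. By \eqref{eq:flat} the right side is uniformly bounded in every $C^j$. At an H node $f$ has real boundary values. So $f$ is uniformly bounded in every $C^j$ on $|x|\le2/5$, and likewise $g$. On $|x|\ge1/3$ we have $|t/x|<2/5$ and $f=u-\varrho\hat g$, which gives the remaining bounds.

(b) Differentiate \eqref{eq:identity}. The variation $\dot u$ of $w^\#$ solves the linearized Cauchy--Riemann equation at $u$, with right side $\eta^\#$. In the coordinates just used, the coefficients have bounded derivatives by (a), and the derivatives of $\eta^\#$ are bounded by norms of $\eta$. Linear elliptic estimates bound each derivative of $\dot u$ by the right side of the asserted inequality. On $|x|<1/2$, the variation $\dot f$ satisfies
\[
\dot f_{\bar x}=\eta_1+\chi\bigl(A(u)\overline{\dot u_x}+(dA(u)\dot u)\overline{u_x}\bigr).
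\]
We conclude from \eqref{eq:flat} as in (a).
\end{proof}

\subsection{Smooth dependence on the parameters}

For $\lambda=(b,c)$ and $v=(w,o)\in U\times O$ put
\[
\mathcal G(\lambda,v)=\bigl(\ff(b,w)-o,\ \ell(w)-c\bigr)\in F_0\times\rr^d .
\]
Its derivative in $v$ at the origin is an isomorphism $\lc_0$. By Lemma \ref{lem:F}(a), after shrinking we have $\|\partial_v\mathcal G-\lc_0\|\le\frac12\|\lc_0^{-1}\|^{-1}$ everywhere, and $\mathcal G(\lambda,0)\to0$ as $\lambda\to0$. By the contraction principle, for $\lambda$ in a convex neighborhood $\Lambda$ of $0$ there is a unique solution $v_\lambda=(w_\lambda,o(\lambda))$ of $\mathcal G=0$ in a fixed ball.

The operators $\lc_\lambda=\partial_v\mathcal G(\lambda,v_\lambda)$ have uniformly bounded inverses from $F_0\times\rr^d$ to $E_0\times O$. By Lemma \ref{lem:reg}, the $v_\lambda$ form a bounded set in $C^\infty$, and the $\lc_\lambda^{-1}$ are equicontinuous maps $C^\infty\to C^\infty$.

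\begin{lem}\label{lem:smooth}
The map $\lambda\mapsto v_\lambda$ is smooth with values in $C^\infty$.
\end{lem}

\begin{proof}
Put $\delta=\lambda'-\lambda$ and $\Delta=v_{\lambda'}-v_\lambda$. The contraction estimate and Lemma \ref{lem:F}(b) give
\[
\|\Delta\|_{E_0}\le C\|\mathcal G(\lambda',v_\lambda)\|\le C|\delta| .
\]
Interpolating with the bound in $E_{4j}$ gives $\|\Delta\|_{E_j}\le C_j|\delta|^{3/4}$ for every $j$. By Taylor's formula and Lemma \ref{lem:F}(b),
\[
\lc_\lambda\Delta+\partial_\lambda\mathcal G\,\delta=O(|\delta|^{3/2})
\]
in every norm. Applying $\lc_\lambda^{-1}$ shows that $v_\lambda$ is differentiable, with
\begin{equation}\label{eq:ODE}
\partial_\lambda v=-\lc_\lambda^{-1}\partial_\lambda\mathcal G(\lambda,v_\lambda).
\end{equation}

Suppose that $v_\lambda$ is $C^r$, where $r\ge0$. We claim that if $\eta_\lambda$ is $C^i$ with values in $C^\infty$ and $i\le r$, then so is $\xi_\lambda=\lc_\lambda^{-1}\eta_\lambda$. The identity
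\[
\xi_{\lambda'}-\xi_\lambda=\lc_{\lambda'}^{-1}\bigl(\eta_{\lambda'}-\eta_\lambda-(\lc_{\lambda'}-\lc_\lambda)\xi_\lambda\bigr)
\]
gives continuity. For $i\ge1$ it gives $\partial\xi=\lc^{-1}(\partial\eta-(\partial\lc)\xi)$, and the claim follows by induction on $i$. So the right side of \eqref{eq:ODE} is $C^r$, and $v_\lambda$ is $C^{r+1}$.
\end{proof}

Put $u_\lambda=w_\lambda^\#$. By \eqref{eq:sharp}, near a node this is the restriction of a smooth function of $(\lambda,x,y)$. Together with \eqref{eq:identity}, this proves Proposition \ref{prop:glue}(a). Part (c) follows by differentiating $\mathcal K(m,w_\lambda)=o(\lambda)$ and $\ell(w_\lambda)=c$ at $0$, along $t=0$.

For (d), let $\lambda\in Y$ be such that $\partial_{(m,c)}o$ is onto. Differentiating $\ff(b,w_\lambda)=o(\lambda)$ shows that $O$ lies in the image of $\partial_{(m,w)}\ff$ on smooth variations. Since $\lc_\lambda$ is invertible on $C^\infty$, this image contains all smooth forms. Every smooth form on the normalization of $\Sigma_b$ equals $\eta^\#$ for some smooth $\eta$: on a neck with $t\ne0$, split it using $\chi(x)+\chi(y)=1$. Differentiating \eqref{eq:identity} in $(m,w)$ now shows that $u_\lambda$ is regular.

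\subsection{All nearby maps are obtained}

\begin{lem}\label{lem:onto}
Suppose $(b_i,u_i)\to(0,u_0)$ in $\hh_B$. For large $i$ there are $w_i\in U$ with $w_i^\#=u_i$ and $\ff(b_i,w_i)=0$, and $w_i\to u_0$ in $E_0$.
\end{lem}

\begin{proof}
Uniform convergence excludes bubbling, so $u_i\to u_0$ in $C^\infty$ away from the nodes. Put $w_i=u_i$ off the coordinate discs. We work at one node and drop the index $i$. Let
\[
\eta_1=\chi(x)A(u)\overline{u_x},\qquad\eta_2=\chi(y)A(u)\overline{u_y}.
\]
At an H node, extend $u$, $\eta_1$ and $\eta_2$ across the real axis by conjugation. Then $\dbar u=\eta_1d\bar x+\eta_2d\bar y$ on the whole neck.

Suppose $t\ne0$. Subtracting from $u$ the Cauchy transforms of $\eta_1$ and $\eta_2$ over the unit disc leaves a holomorphic function on the annulus. Splitting its Laurent series and adjusting constants, we obtain $F,G\in W^{1,4}(\mathbb D)$ with
\[
u=F(x)+G(y)-p,\qquad F(0)=G(0)=p,\qquad F_{\bar x}=\eta_1,\qquad G_{\bar y}=\eta_2 .
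\]
At an H node, $F$ and $G$ are real on the real axis. If $t=0$, the two branches of $u$ give such a decomposition. Define
\[
f=F+(1-\varrho)\bigl(G(t/x)-p\bigr),
\]
and $g$ symmetrically. Then $f=F$ for $|x|\le1/2$, $f=u$ for $|x|\ge3/4$, and \eqref{eq:sharp} returns $u$. For $|x|\ge1/2$ we have $|y|^2\le|t|/2$, where $G$ is holomorphic. So \eqref{eq:F} equals $F_{\bar x}-\eta_1=0$.

It remains to prove convergence. Let $M=\|F\|_{W^{1,4}}+\|G\|_{W^{1,4}}$. The bounds \eqref{eq:ghat}, applied to $G$, give
\[
\|\eta_1\|_{L^4}\le2\epsilon_0M,\qquad\|F-u\|_{W^{1,4}(\mathbb A)}\le C|t|^{1/4}M ,
\]
and symmetrically for $\eta_2$ and $G$. By \eqref{eq:CZ}, $M\le(\frac25+C|t|^{1/4})M+C$. So $M$ is bounded. It follows that $F$ converges on $\mathbb A$ to the branch $f_0$ of $u_0$. It also follows that \eqref{eq:flat} holds for $u$ uniformly in $i$, so the $L^4$ norm of $\eta_1$ on $|x|\le r$ is at most $Cr$. Away from $0$, $\eta_1$ converges locally uniformly to $(f_0)_{\bar x}$. Hence it converges in $L^4$, and \eqref{eq:CZ} applied to $F-f_0$ gives $F\to f_0$ in $W^{1,4}$. Finally, $f-F\to0$ by \eqref{eq:ghat}.
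\end{proof}

By the lemma and the uniqueness of $v_\lambda$, the point $(0,u_0)$ has an open neighborhood $\mathcal N\subset\hh_B$ in which every $(b,u)$ satisfies $u=u_\lambda$ for $\lambda=(b,\ell(u))\in Y$. Shrink $\Lambda$ so that $Y$ maps into $\mathcal N$. The image of $Y$ is then the open set $\{(b,u)\in\mathcal N:(b,\ell(u))\in\Lambda\}$, and the inverse map is continuous. This proves Proposition \ref{prop:glue}(b).

\subsection{Nodes of type E}\label{ss:E}

Replace each E node by an interior node joining $\Sigma$ to the center of a ghost disc $\{|y|\le2\}$. Call the resulting curve $\hat\Sigma$. By Remark \ref{rem:ghost}, the kernel and cokernel are unchanged, and we can choose $O$ and $\ell$ on $\Sigma$. Apply the preceding construction to $\hat\Sigma$, and restrict the gluing parameter $\tau$ of each new node to real values.

Plumbing by $xy=\tau\ne0$ gives the surface $\{|x|\ge|\tau|/2\}$. This is the smoothing of the E node with parameter $t=\tau^2/4$. For $\tau=0$ the solution is holomorphic on the ghost disc and has small image, so it is constant there. In all cases we obtain a map on $\Sigma_b$.

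The equation $\mathcal G=0$ is invariant under the substitution $(y,\tau)\mapsto(-y,-\tau)$ on any one ghost disc. By uniqueness, $o$ and the map on $\Sigma_b$ are even in each $\tau$ for small parameters. By Whitney's theorem \cite{Whitney}, a smooth even function of $\tau$, depending smoothly on other variables, is a smooth function of $\tau^2\ge0$ and those variables. So $o$ is smooth in $t$, and $u_\lambda$ is smooth off the nodes. The family $u_\lambda$ is continuous because the map that contracts the ghost discs is a proper surjection of total spaces. This proves (a).

A convergent sequence in $\hh_B$ lifts to a convergent sequence for $\hat\Sigma$, by taking $\tau=2\sqrt t$. So Lemma \ref{lem:onto} gives (b). Parts (c) and (d) involve only $m$ and $c$, and follow from Remark \ref{rem:ghost}. This completes the proof of Proposition \ref{prop:glue}.

\section{Non-integrable Almost Complex Structures}\label{sec:nonint}

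\subsection{Proof of Theorem \ref{thm:flat}}

Suppose instead that $|t(s)|$ is comparable to $s^a$ for some integer $a\ge1$. We will construct a smooth function of $s$ whose size is comparable to $s^a\log(1/s)$, which is absurd.

Choose a chart centered at the image of the node, with $J(0)=i$. The equation becomes $u_{\bar x}=A(u)\overline{u_x}$ with $A(0)=0$. Write
\[
dA_0(q)\bar v=A'(q,\bar v)+A''(\bar q,\bar v)
\]
with $A',A''$ complex bilinear. The bundle $T^{0,1}X$ is spanned by the fields $\partial/\partial\bar q_j+\sum_iA_{ij}\partial/\partial q_i$. Taking their brackets at $0$ shows that
\[
\mathsf n=A''(\bar v_2,\bar v_1)-A''(\bar v_1,\bar v_2)
\]
is a nonzero multiple of $N_J(v_1,v_2)$. So $\mathsf n\neq0$.

Rescale $x$, $y$ and the target by the same large factor. We may then assume that the neck is $|x|,|y|\le1$, that the branches of $u_0$ are bounded in $C^3$ by a fixed constant, and that $\|A\|_{C^4}\le\epsilon$ on a large fixed ball, where $\epsilon$ is as small as we like. Below, $K$ denotes constants independent of $\epsilon$. The constants in $O(\cdot)$ may depend on $\epsilon$, and $s$ is small depending on $\epsilon$.

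\emph{Two smooth families of discs.} Let $h_s$ be the Cauchy integral of $u_s|_{|x|=1}$, and let $\mathcal T$ be the Cauchy transform over the unit disc. Consider the equation
\[
f=h_s+\mathcal T\bigl(A(f)\overline{f_x}\bigr)
\]
in $C^{2,1/2}(\mathbb D)$. For $s=0$ it is solved by the first branch of $u_0$, and its linearization is within $K\epsilon$ of the identity. So it has a solution $f=f_s$ that is smooth in $s$. The map $f_s$ is $J$-holomorphic, and $u_s-f_s$ has only negative Fourier modes on $|x|=1$. Define $g=g_s$ in the same way from the circle $|y|=1$. The function
\[
\delta(s)=f_s(0)-g_s(0)
\]
is smooth and vanishes at $0$.

\emph{The error of the approximation.} For $s>0$ the neck is a cylinder of length $T=\log(1/|t|)$ with coordinate $\zeta=\log x$. Write $\partial$ and $\dbar$ for the derivatives in $\zeta$ and $\bar\zeta$. Norms and integrals refer to the flat metric. Put $\rho=\max(|x|,|y|)$ and
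\[
u^0=f(x)+g(y)-g(0),\qquad v=u_s-u^0 .
\]
Then
\begin{gather}
\dbar v=e+A(u_s)\overline{\partial v}+\bigl(A(u_s)-A(u^0)\bigr)\overline{\partial u^0},\label{eq:v}\\
e=\bigl(A(u^0)-A(f)\bigr)\overline{xf_x}-\bigl(A(u^0)-A(g)\bigr)\overline{yg_y}.\notag
\end{gather}
We have $u^0-f=v_2y+O(|y|(s+\rho))$ and $u^0-g=\delta+v_1x+O(|x|(s+\rho))$. Hence
\begin{equation}\label{eq:e}
|e-e_0|\le O\bigl(|t|(s+\rho)\bigr)+K\epsilon|\delta|\rho,\qquad
e_0=dA_0(v_2y)\overline{v_1x}-dA_0(v_1x)\overline{v_2y}.
\end{equation}
Here $e_0=O(|t|)$. Its mean on every circle is $\bar t\,\mathsf n$, because $x\bar y$ and $\bar xy$ have mean zero.

\emph{An $L^2$ estimate.} Up to $O(|t|)$ in $C^1$, the map $v$ equals $u_s-f$ on $|x|=1$ and $u_s-g-\delta$ on $|y|=1$. By Stokes' theorem,
\[
\|\partial v\|_2^2-\|\dbar v\|_2^2=\pi\sum_{j\in\mathbb Z}j\bigl(|a_j|^2+|b_j|^2\bigr)\le O(|t|^2),
\]
where $a_j$ and $b_j$ are the Fourier coefficients of $v$ on the two ends, in $x$ and $y$ respectively. The inequality holds because the positive modes come only from the $O(|t|)$ errors.

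Let $M=\|\nabla v\|_2$. The means of $v$ on the two ends are $O(|t|)$ and $-\delta+O(|t|)$. At distance $r$ from the nearer end we have $\rho=\exp(-r)$, and the mean of $v$ is at most $|\delta|+O(|t|)+Kr^{1/2}M$. With the Poincar\'e inequality on circles, this gives
\begin{equation}\label{eq:hardy}
\|\rho^{1/2}v\|_2\le K(M+|\delta|)+O(|t|),\qquad\|v\|_2\le KT(M+|\delta|)+O(|t|T).
\end{equation}
The last two terms of \eqref{eq:v} are bounded by $\epsilon|\partial v|$ and $K\epsilon\rho|v|$. So \eqref{eq:e} and \eqref{eq:hardy} give $M\le O(|t|\sqrt T)+K\epsilon(M+|\delta|)$. For small $\epsilon$ we conclude that
\begin{equation}\label{eq:M}
M\le O(|t|\sqrt T)+K\epsilon|\delta| .
\end{equation}
Since $t,\delta=O(s)$ and $T=O(\log(1/s))$, it follows that $\|v\|_2\to0$. As $|u^0|\le K\rho+O(s)$, we get $\|u_s\|_2\le K$.

\emph{The logarithm.} Integrate \eqref{eq:v} over the cylinder. The left side gives $\pi\delta+O(|t|)$. By \eqref{eq:e}, the integral of $e$ differs from $2\pi T\bar t\,\mathsf n$ by at most $O(|t|)+K\epsilon|\delta|$. The remaining two terms contribute at most
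\[
K\epsilon\|u_s\|_2M+K\epsilon\|\rho^{1/2}v\|_2\le K\epsilon(M+|\delta|)+O(|t|).
\]
By \eqref{eq:M},
\[
|\delta-2T\bar t\,\mathsf n|\le O(|t|\sqrt T)+K\epsilon|\delta| .
\]
Fix $\epsilon$ with $K\epsilon\le1/2$. Then $|\delta(s)|$ is comparable to $|t|T$, and so to $s^a\log(1/s)$. This contradicts the smoothness of $\delta$. \qed

\subsection{Proof of Corollary \ref{cor:iff}}

If $J$ is integrable and close to the standard structure $J_0$, then $\rr\pp^n$ is totally real and Theorem \ref{thm:main} applies.

For the converse, recall that the $J_0$-lines form a compact manifold. For each of them, $D_u$ is onto and its kernel spans every fiber of $u^*T\cc\pp^n$. By the implicit function theorem, this family and these properties persist for $J$ near $J_0$. For $J_0$, a line with one marked point is determined by its tangent direction, and a line with two distinct marked points by the pair of points; both correspondences are diffeomorphisms. So for $J$ near $J_0$ there is a line in the family through any point in any direction. There is also one through any two points whose distance is at least half the diameter of $\rr\pp^n$.

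Suppose $N_J(v_1,v_2)\ne0$ at some point. Join two lines at that point, in the directions $v_1$ and $v_2$. Attach a third line that connects another point of the second line to a point of $\rr\pp^n$, and make that last point an E node. This is a stable disc map, and it is regular by the tree argument in the proof of Corollary \ref{cor:convex}. If (a) and (b) of Theorem \ref{thm:main} held, it would lie in a smooth family in which the gluing parameter of the first node has nonzero derivative. This contradicts Theorem \ref{thm:flat}. So $N_J=0$, and $J$ is integrable by the Newlander--Nirenberg theorem. \qed

\end{document}
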